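# Foliated deformations of Hopf manifolds need not be Hopf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meersseman, Nicolau and Verjovsky introduced foliated deformations as an analogue of deformations in the large. We show that the class of Hopf manifolds is not closed under them. Infinitely many Brieskorn–Van de Ven threefolds, with unbounded Milnor numbers, are foliated deformations of the standard Hopf threefold. In dimension at least four, a foliated deformation between such manifolds can change the Milnor number only if its non-compact leaves compactify to singular complex spheres. This never happens in even dimension. We construct such a sphere in dimension three.

## 0. Introduction

Let $X_0$ and $X_1$ be complex manifolds diffeomorphic to $M=S^{2n-1}\times S^1$, with $n\ge 3$. The following notion comes from [MNV].

**Definition.** A *foliated deformation* between $X_0$ and $X_1$ is a codimension one foliation of $M\times[0,1]$ by complex manifolds, smooth up to the boundary, such that:

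1. its only compact leaves are the boundary components, and these are $X_0$ and $X_1$;
2. its lift to the universal cover is diffeomorphic to the product foliation of $\tilde M\times[0,1]$, and every interior leaf has one end accumulating on $X_0$ and the other on $X_1$;
3. the holonomy is infinitely tangent to the identity at the boundary, contracting at one component and expanding at the other.

For a tuple $a=(a_0,\dots,a_n)$ of positive integers, put
$$f_a=z_0^{a_0}+\dots+z_n^{a_n},\qquad W_a=\{f_a=0\}\setminus\{0\},\qquad \mu(a)=\prod(a_i-1).$$
A complex manifold diffeomorphic to $M$ has *weight* $a$ if its universal cover is $W_a$. It is a *Hopf manifold* if all $a_i=1$, and a *Brieskorn–Van de Ven manifold* if all $a_i\ge2$ [BV]. We call it *linear* if it is the quotient of $\mathbb C^n\setminus\{0\}$ by a linear contraction, or of $W_a$ by a weighted homothety.

An end of a leaf that accumulates on a boundary leaf of weight $a$ follows one of the two ends of $W_a$. We say accordingly that the boundary leaf is of *type $0$* or of *type $\infty$*. Here the type only records this choice of end (see Section 1).

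By Theorem 4 of [MNV], a smooth family of Hopf manifolds cannot converge to a Brieskorn–Van de Ven manifold. Their Theorem 5 states that a foliated deformation of a Hopf manifold is again Hopf, *provided* that some non-compact leaf is $\mathbb C^n\setminus\{0\}$. This leaves open whether every foliated deformation of a Hopf manifold is Hopf. We show that the answer is no.

Call $a=(a_0,\dots,a_3)$ *Platonic* if three of its entries have reciprocals of sum greater than $1$.

**Theorem 1.** *Let $X_0$ be a linear Hopf threefold and $X_1$ a linear Brieskorn–Van de Ven threefold of Platonic weight. Then there is a foliated deformation between $X_0$ and $X_1$, in which $X_0$ is of type $0$ and $X_1$ is of type $\infty$.*

This applies, for example, to the weights $(2,2,p,q)$ with $p,q$ coprime and $(2,3,5,k)$ with $k$ prime to $30$. The next result limits what else can occur.

**Theorem 2.** *Consider a foliated deformation between Hopf or Brieskorn–Van de Ven manifolds $X_0$, $X_1$ of dimension $n\geq3$ and weights $b$, $a$. Exactly one of the following holds.*

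*(A) One boundary leaf is of type $0$ and the other is of type $\infty$. If $n\ge4$, then $\mu(a)=\mu(b)$. If $n=3$ and $X_0$ is Hopf, then $\sum 1/a_i>1$.*

*(B) Both are of type $0$. Then $n$ is odd, and every non-compact leaf is the complement of two points in a compact normal complex space homeomorphic to $S^{2n}$. The germs at these points are hypersurface germs with Milnor numbers $\mu(a)$ and $\mu(b)$.*

**Corollary 1.** *In even dimension, no Brieskorn–Van de Ven manifold is a foliated deformation of a Hopf manifold.*

**Corollary 2.** *Let $X_1$ be a linear Brieskorn–Van de Ven threefold of weight $a$, with $\max a_i\ge42$. It is the type $\infty$ boundary leaf of a foliated deformation of a Hopf manifold if and only if $a$ is Platonic.*

The Milnor number can also change in case (B).

**Theorem 3.** *There is a compact complex threefold $Y$ homeomorphic to $S^6$ with exactly one singular point, of equation $z_0^2+z_1^2+z_2^2+z_3^3=0$. Consequently, case (B) occurs between any linear Hopf threefold and any linear threefold of weight $(2,2,2,3)$.*

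We do not decide the finitely many weights left out of Corollary 2, nor whether case (B) occurs for odd $n\ge5$. For $n\geq4$, we do not know whether a Hopf manifold has a foliated deformation to a manifold outside these two classes.

The main ingredient of Theorem 1 is a deformation of $\{f_a=0\}$ that has a *contractible* small resolution. Small resolutions with null-homologous exceptional curves are familiar from work on non-embeddable 1-convex threefolds [Co], [BL], [Stv]. The description of threefolds fibred in simple surface singularities through Weyl group covers is also classical [KM], [DDP].

Theorem 3 adapts the Alpöge–Claude complex structure on $S^6$ [AC], in the form given by Engel [En]. We use the elliptic surface of Liu and Rollenske [LR], a filling at infinity like that of Viaclovsky [V1], and the gluing of annuli of [V2]. Our change is to make the linearization vanish on the cuspidal fibre. The proof is given in full and does not rely on these preprints.

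## 1. Differentiable preliminaries

Fix a foliated deformation and a boundary leaf of weight $a$. Put $W=W_a$ and $\Sigma=W\cap\{|z|=1\}$. Then $W\cong\Sigma\times\mathbb R$, and $\Sigma$ is a homotopy sphere.

Identify the universal cover with $W\times[0,1]$, so that $W\times\{0\}$ covers the chosen leaf. The lifted leaves are $N_t=(W,J_t)$, where $J_t$ is smooth in $t$ and $J_0$ is standard. The deck group is generated by
$$\gamma(z,t)=(g_t(z),h(t)).$$
An interior fixed point of $h$ would give a compact leaf, so we may assume $h(t)<t$ for $0<t<1$. Each $g_t:N_t\to N_{h(t)}$ is a biholomorphism. Hence every non-compact leaf is isomorphic to $N_t$ for arbitrarily small $t>0$.

As $k\to+\infty$, the maps $\gamma^{-k}$ push compact sets to one end of $W\times[0,1]$, and the $\gamma^k$ push them to the other. The first is the end of $N_t$ that accumulates on the chosen boundary leaf. That leaf is of type $0$ if this end is $z\to0$, and of type $\infty$ otherwise.

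Conversely, a foliated deformation can be built from a single leaf by the usual spinning construction (compare [MV], [HM]).

**Proposition 1.** *Let $X_0$, $X_1$ be linear threefolds. Let $N$ be a complex threefold homotopy equivalent to $S^5$, with exactly two ends $e_0$, $e_1$. Suppose that each $e_j$ has a neighbourhood biholomorphic to one of the following:*

- *a neighbourhood of the end $0$ of the universal cover of $X_j$;*
- *when $X_j$ is Brieskorn–Van de Ven of weight $a$, a neighbourhood of infinity in $\{F=0\}\subset\mathbb C^4$, where $F-f_a$ is a sum of monomials of weight $<1$, the variable $z_i$ having weight $1/a_i$.*

*Then there is a foliated deformation between $X_0$ and $X_1$ whose non-compact leaves are all isomorphic to $N$. The leaf $X_j$ is of type $0$ in the first case and of type $\infty$ in the second.*

*Proof.* The deck group of $X_j$ is generated by the time one map of an expanding linear flow $\varphi_s$. This flow identifies $\tilde X_j$ with $S^5\times\mathbb R$, equipped with a translation invariant complex structure.

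In the second case, $\varphi_s^{-1}\{F=0\}$ has an equation $f_a+O(e^{-cs})$ with $c>0$. So near infinity, $\{F=0\}$ is a graph over $W_a$ in a flow invariant tubular neighbourhood. In the cylindrical coordinates, this graph is exponentially small with all derivatives.

The part of $N$ between cross-sections of its two ends is a simply connected $h$-cobordism of dimension six, hence a product. We can therefore write $N=(S^5\times\mathbb R,J)$, where $J$ converges exponentially, with all derivatives, to translation invariant structures $J_-$ and $J_+$ at the two ends. Their quotients by the unit translation are $X_0$ and $X_1$.

Let $T_s$ be translation by $s$, and give $S^5\times\mathbb R\times\{s\}$ the structure $T_s^*J$. Compactify the $s$-line to a closed interval $I$, using $1/\log|s|$ as coordinate near each endpoint. The family $T_s^*J$ extends smoothly by $J_\pm$. The field $\partial/\partial s$ extends to a smooth field that is flat at both endpoints.

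The map $(x,r,s)\mapsto(x,r+1,s-1)$ is holomorphic along the leaves. The quotient by this map is identified with $S^5\times S^1\times I$ through $(x,r,s)\mapsto(x,r\bmod 1,s+r)$. Conditions 1–3 follow. ∎

## 2. Deformations of punctured Brieskorn varieties

In this section $(J_t)_{t\ge0}$ is any smooth family of complex structures on $W=W_a$, with $J_0$ standard and $n\ge3$. We use three classical results.

- A collar of a compact strongly pseudoconvex hypersurface can be completed, on its pseudoconvex side, to a normal Stein space [Ro]. This *filling* is unique, by Hartogs' theorem.
- The Kohn–Rossi group $H^{0,1}$ of the link of an isolated hypersurface singularity of dimension at least three vanishes [Ya].
- Suppose a compact strongly pseudoconvex CR manifold of dimension at least five has $H^{0,1}=0$. Then any CR embedding of it in Euclidean space extends to a smooth family of CR embeddings of the nearby members of any smooth family [Ta].

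For small $t$, the hypersurface $\Sigma$ is strongly pseudoconvex for $J_t$. Let $Z_t$ be its filling, regarded as a compact space with boundary $\Sigma$.

**Proposition 2.** *(i) Given $\varepsilon>0$, the shell $(\{\varepsilon\le|z|\le1\},J_t)$ is a collar of the boundary of $Z_t$ for all small $t$.*

*(ii) For small $t$ there are holomorphic functions $f_t$ on the ball $\{|z|<2\}$, and isomorphisms $\iota_t$ from $Z_t$ onto the compact part of $\{f_t=0\}$ bounded by $\iota_t(\Sigma)$. As $t\to0$, $f_t$ tends to $f_a$ and $\iota_t|_\Sigma$ tends smoothly to the inclusion.*

*Proof.* Write $z=(z_0,z')$, and choose $R$ with $W\cap\{|z'|\le3\}\subset\{|z|<R\}$. For small $t$, the function $|z|^2$ is strictly plurisubharmonic for $J_t$ near $\{\varepsilon\le|z|\le R\}$. Fill this shell to get a space $\hat Z_t$. By uniqueness, $\hat Z_t$ is independent of $\varepsilon$ and contains $Z_t$. This proves (i).

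The results above give CR embeddings of $\partial\hat Z_t$ in $\mathbb C^{n+1}$ that converge smoothly to the inclusion. They extend to holomorphic maps $\iota_t:\hat Z_t\to\mathbb C^{n+1}$, smooth up to the boundary [KR], and uniformly bounded by the maximum principle.

On a fixed shell, the components of $\iota_t$ are annihilated by a Hermitian Laplacian depending smoothly on $t$. Schauder estimates, in the interior and at the outer boundary, show that every sequence $\iota_t$ with $t\to0$ subconverges smoothly on compact subsets of $\{0<|z|\le R\}$. Any limit is holomorphic and equals the inclusion on $|z|=R$. Hence $\iota_t$ converges to the inclusion. By the maximum principle, the part of $\hat Z_t$ inside $\{|z|=\varepsilon\}$ is sent into the ball of radius $2\varepsilon$ for small $t$.

It follows that $z'\circ\iota_t$ is proper, and hence finite, over $\{|z'|<3\}$. Counting the preimages of a general point shows that its degree is $a_0$. Let $f_t(z_0,z')$ be the characteristic polynomial of $z_0\circ\iota_t$ for this branched covering. Its coefficients are uniformly bounded and converge near a general point to those of $f_a$. So $f_t\to f_a$.

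In particular, $\{f_t=0\}$ is reduced with isolated singularities over $\{|z'|<2\}$, and is therefore normal there. The map $\iota_t$ is finite and generically one-to-one onto it, so it is an isomorphism there. ∎

A nearby smooth level of $f_t$ is the Milnor fibre of $f_a$. Comparing Euler characteristics gives
$$\chi(Z_t)=1+(-1)^n\Big(\mu(a)-\sum_{q\in Z_t}\mu(Z_t,q)\Big).\tag{1}$$

## 3. A compactification lemma

We return to the setting of Section 1.

**Lemma 1.** *Suppose the boundary leaf is of type $0$. For small $t>0$, the part $\{0<|z|\le1\}$ of $N_t$ is isomorphic to $Z_t\setminus\{p\}$ for some point $p$, and $\mu(Z_t,p)=\mu(a)$.*

*Proof.* Replace $\gamma$ by a power so that $g_0^{-1}(\Sigma)\subset\{\varepsilon<|z|<1\}$ for some $\varepsilon>0$. By Proposition 2(i) and uniqueness of fillings, the germ of $g_t^{-1}$ along $\Sigma$ extends to an isomorphism from $Z_{h(t)}$ onto the part of $Z_t$ bounded by $g_t^{-1}(\Sigma)$.

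Iterating, we get compact sets $Z_t=Z^0\supset Z^1\supset\cdots$ with $Z^k\cong Z_{h^k(t)}$. The set $Z_t\setminus Z^k$ is identified with the part of $N_t$ between $\Sigma$ and $\gamma^{-k}(\Sigma\times\{h^k(t)\})$. These hypersurfaces tend to the end $z\to0$. Therefore
$$\{0<|z|\le1\}\cong Z_t\setminus\textstyle\bigcap_k Z^k.$$

We claim that there is $\theta<1$ such that
$$\operatorname{diam}u(g_t^{-1}\Sigma)\le\theta\operatorname{diam}u(Z_t)$$
for all small $t$ and all holomorphic functions $u$ on $Z_t$. Otherwise, normalize a sequence of counterexamples with $t\to0$ and pass to a limit. We get a holomorphic function on the connected shell $\{\varepsilon<|z|<1\}\subset W$ whose image has diameter $1$, this diameter being attained on a compact subset. That contradicts the open mapping theorem.

By the maximum principle, $\operatorname{diam}u(Z^k)\le\theta^k\operatorname{diam}u(Z_t)$. Applying this to the components of $\iota_t$ shows that $\bigcap Z^k$ is a single point $p$. Thus $Z_t$ is a topological cone over $\Sigma$, smooth away from $p$. Formula (1) gives $\mu(Z_t,p)=\mu(a)$. ∎

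## 4. Proof of Theorem 1

**Proposition 3.** *Let $a$ be Platonic, with all $a_i\ge2$, and suppose that the link of $f_a$ is a sphere. There is a polynomial $F=f_a+(\text{terms of weight}<1)$ such that $\{F=0\}$ has finitely many singular points and admits a contractible small resolution $Z$.*

Theorem 1 follows by applying Proposition 1 to $Z$ minus a point.

The simplest case shows the idea. Take
$$F=x^2+y^2+z^2+t\,q(t)^2,$$
where $q$ is monic with simple non-zero roots. The singular points are nodes lying over the roots of $q$. On a small resolution, the function $t$ has only one critical point, over $t=0$. The smooth fibre has the homotopy type of $S^2$, and the thimble of that critical point kills it.

In general we look for a deformation in which the number of surviving critical points is the second Betti number of the fibre.

*Proof.* Write $f_a=\phi(x,y,z)+t^k$, where $\phi$ is a simple singularity, of type $A_r$, $D_4$, $E_6$ or $E_8$. Let $Q$ be its root lattice, $r$ its rank, $G$ its Weyl group, and $\mathfrak h=Q\otimes\mathbb C$. We use the following facts [Br2], [Sl].

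- The semiuniversal deformation is $\{\phi+\sum_{j=1}^r b_jm_j=0\}$, where the $m_j$ are monomials and $m_r=1$. Its base is $\mathfrak h/G$. The $b_j$ are homogeneous invariants of degrees $d_j$, and $m_j$ has weight $1-d_j/d$, where $d=d_r$ is the Coxeter number.
- The discriminant is the image of the walls. Over a point lying on exactly one wall, the fibre has a single node. Away from the discriminant, the monodromy on $H_2\cong Q$ is that of the covering $\mathfrak h\to\mathfrak h/G$.
- The pull-back of the family to $\mathfrak h$ has a simultaneous resolution, which is smooth over $\mathfrak h$.

Choose $v\in\mathfrak h$ with $b(v)=(0,\dots,0,1)$. It lies on no wall, and $e^{2\pi i/d}v=cv$, where $c\in G$ is the monodromy of $\phi$, a Coxeter element. The hypersurface $\{f_a=0\}$ is induced by the multivalued map $t\mapsto t^{k/d}v$, whose monodromy is $w=c^k$.

**Step 1: factorization of $w$.** Let $\alpha_1,\dots,\alpha_r$ be linearly independent roots, with reflections $s_i$. Write their Gram matrix as $U+U^T$, with $U$ upper unitriangular. In this basis, $s_1\cdots s_r=-U^{-1}U^T$. Hence
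$$\det(1-s_1\cdots s_r)=\det\big((\alpha_i,\alpha_j)\big).\tag{2}$$
In particular $\det(1-c)=\det Q$.

Let $\Delta$ be the characteristic polynomial of the monodromy of $f_a$. By [Br1],
$$\Delta(1)=\prod_{\zeta^k=1,\ \zeta\ne1}\det(1-\zeta c).\tag{3}$$
This equals $\det(1-w)/\det(1-c)$. Since the link is a sphere, $\Delta(1)=\pm1$, and so $\det(1-w)=\det Q$.

Thus $w$ fixes no non-zero vector. By [Ca, Lemmas 2 and 3], it is a product $s_1\cdots s_r$ of reflections in linearly independent roots $\alpha_i$. By (2), *the $\alpha_i$ form a $\mathbb Z$-basis of $Q$.*

**Step 2: splitting the branch point.** Choose distinct points $t_1,\dots,t_r\in\mathbb C$. Let $\mathbb L$ be the local system on their complement with fibre $\mathfrak h$, monodromy $s_i$ around $t_i$ along a distinguished system of paths, and monodromy $w$ along a large circle. It becomes trivial on a Galois branched covering $C\to\mathbb P^1$, with group $G'\subset G$.

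Let $j$ be the inclusion of the complement in $\mathbb P^1$. The space of local invariants has codimension $1$ at each $t_i$ and codimension $r$ at infinity. So
$$\chi(\mathbb P^1,j_*\mathbb L)=2r-r-r=0.$$
Both $H^0$ and $H^2$ vanish, because $1-w$ is invertible. Hence $(H^1(C,\mathbb C)\otimes\mathfrak h)^{G'}=0$, and the Hodge decomposition gives
$$(H^1(C,\mathcal O)\otimes\mathfrak h)^{G'}=0,\qquad (H^0(C,K_C)\otimes\mathfrak h)^{G'}=0.\tag{4}$$

By the first equality, every equivariant Mittag-Leffler problem on $C$ has a solution. The solution is unique because $\mathfrak h^{G'}=0$. We obtain a multivalued holomorphic map $\sigma$ to $\mathfrak h$, with the monodromy of $\mathbb L$ and bounded near the $t_i$, such that on one branch
$$\sigma(t)=t^{k/d}v+o(1)\qquad(t\to\infty).$$
There is no constant term, since it would be fixed by $w$. Near $t_i$,
$$\sigma(t)=p_i+q_i(t-t_i)^{1/2}\alpha_i+O(t-t_i),\qquad p_i\in\alpha_i^\perp,\quad q_i\in\mathbb C.$$

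**Step 3: for general $(t_1,\dots,t_r)$, each $q_i$ is non-zero and each $p_i$ lies on only one wall.** Let the $t_i$ vary in small discs. The relevant $H^0$ and $H^1$ vanish for every parameter, so $\sigma$ depends holomorphically on the parameters.

The derivative $\psi_i=\partial\sigma/\partial t_i$ has the monodromy of $\mathbb L$ and vanishes at infinity. At $t_j$ with $j\ne i$, it is bounded, with value $\partial p_j/\partial t_i$. At $t_i$, its polar part is $-\frac12q_i(t-t_i)^{-1/2}\alpha_i$.

If $q_i$ vanished identically, $\psi_i$ would have no pole and would be zero. Then $\sigma$ would be independent of $t_i$, and so unbranched there. A branch of $\sigma$ would then lie in $\alpha_i^\perp$, which contradicts its behaviour at infinity. We may therefore assume that all $q_i\neq0$.

Fix $i$, and suppose that $\psi=\sum_{j\ne i}c_j\psi_j$ vanishes at $t_i$. Then $\psi\,dt/(t-t_i)$ is holomorphic on $C$:

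- over $t_j$ with $j\neq i$, the zero of $dt$ cancels the pole of $\psi$;
- over $t_i$ and $\infty$, the zero of $\psi$ cancels the simple pole of $dt/(t-t_i)$.

By (4), $\psi=0$, so all $c_j$ vanish. Thus the $r-1$ vectors $\partial p_i/\partial t_j$, $j\neq i$, are independent. The map $p_i$ is a submersion to $\alpha_i^\perp$, and the claim follows.

**Step 4: the threefold.** The functions $\beta_j=b_j\circ\sigma$ are single valued and entire, and
$$\beta_j(t)=t^{kd_j/d}\,(b_j(v)+o(1)).$$
They are therefore polynomials, and
$$F=\phi+\sum_j\beta_j(t)\,m_j$$
differs from $f_a$ by terms of weight $<1$.

Near $b(p_i)$, the discriminant has the reduced equation $(\alpha_i,\cdot)^2=0$. By Step 3, the curve $\beta$ crosses it transversally at $t_i$. So $\{F=0\}$ is smooth along that fibre, and the function $t$ has exactly one critical point there, which is non-degenerate.

There are finitely many other singular fibres. Near each of them, a branch of $\sigma$ is a holomorphic lift of $\beta$ to $\mathfrak h$. Pull back the simultaneous resolution by this lift. This changes nothing over a punctured disc, so the local modifications fit together into a small resolution $Z\to\{F=0\}$. The function $t$ is a submersion along the modified fibres.

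Thus $t:Z\to\mathbb C$ has exactly $r$ critical points, all non-degenerate. Over any compact disc, the fibres are uniformly transverse to large weighted spheres in $(x,y,z)$, because the $m_j$ have weight $<1$. By Lefschetz theory, $Z$ is homotopy equivalent to a smooth fibre with $r$ three-cells attached along the vanishing cycles.

The fibre has the homotopy type of a bouquet of $r$ two-spheres, with $H_2=Q$. The $i$-th vanishing cycle is a root whose reflection is $s_i$, so it is $\pm\alpha_i$. These form a basis of $Q$ by Step 1. Hence $Z$ is simply connected and acyclic, and therefore contractible. ∎

## 5. Proof of Theorem 2

Let $N$ be a non-compact leaf. If both boundary leaves were of type $\infty$, copies of the two links far out in the two ends of $N$ would bound a compact connected complex manifold with disconnected strongly pseudoconvex boundary. This is impossible [KR]. Two cases remain.

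### Both leaves are of type $0$

By Lemma 1, adding a point at each end of $N$ gives a compact normal complex space $Y$ with the stated singularities. Since $N\cong S^{2n-1}\times\mathbb R$, the space $Y$ is homeomorphic to $S^{2n}$.

Suppose that $n$ is even. Choose disjoint neighbourhoods of the two points of the form $Z_t$, and replace each by a nearby smooth level of its equation $f_t$. The complex structures are close along the seams. We obtain a closed almost complex manifold $Y'$, whose intersection form is the sum of the Milnor lattices of $f_a$ and $f_b$.

The monodromy of each lattice is an isometry of finite order whose characteristic polynomial satisfies $\Delta(1)=\pm1$. So $1$ is not an eigenvalue. Neither is $-1$, since $\Delta(1)$ would then be even. It follows that the positive and negative indices $b_+$, $b_-$ of $Y'$ are both even. Hence
$$\chi(Y')=2+b_++b_-\equiv2\pm\operatorname{sign}(Y')\pmod 4$$
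for either sign.

On the other hand, a closed almost complex manifold of even complex dimension $n$ satisfies $\chi\equiv(-1)^{n/2}\operatorname{sign}\pmod4$. This is Hirzebruch's congruence, which follows from the integrality and symmetry of the $\chi_y$-genus. The contradiction shows that $n$ is odd.

### The two types differ

Use the notation of Sections 1 and 2 for the leaf of type $\infty$. Apply Lemma 1 at the other boundary leaf, to complete the end $z\to0$ of $N_t$ by a point $p$. For small $t>0$,
$$Z=(\{0<|z|\le1\},J_t)\cup\{p\}$$
is a normal complex space with strongly pseudoconvex boundary $\Sigma$, homeomorphic to a closed ball. Its Remmert reduction is a modification $\pi:Z\to Z_t$. Let $E$ be the union of the positive-dimensional fibres of $\pi$.

**Lemma 2.** *If $E\neq\emptyset$, then $n=3$, $E$ is a curve, and $Z_t$ is singular.*

*Proof.* Let $U$ be the preimage of small closed conical neighbourhoods of the points of $\pi(E)$. Choose a projective resolution $\tilde U$ of these neighbourhoods that dominates $U$. By a theorem of Goresky and MacPherson on isolated singularities (see [Stb]), the map
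$$H^k(\tilde U,\partial\tilde U;\mathbb Q)\to H^k(\tilde U;\mathbb Q)$$
is injective for $k\le n$. The same then holds for $U$, because $U$ is a topological manifold and $\tilde U\to U$ has degree one.

For $k>0$, the map $H^k(U,\partial U)\to H^k(U)$ factors through $H^k(Z)=0$. By duality, $H_j(E;\mathbb Q)=0$ for $j\ge n$. Since $E$ carries a fundamental class,
$$2\dim E<n.$$

On the manifold $Z\setminus\{p\}$, the set $E$ is exactly the locus where $\iota_t\circ\pi$ fails to be an immersion into $\mathbb C^{n+1}$. The degeneracy locus of an $n\times(n+1)$ matrix has codimension at most two, so $\dim E\ge n-2$. Hence $n=3$ and $\dim E=1$. If $Z_t$ were smooth, $E\setminus\{p\}$ would be the zero set of a Jacobian determinant and would have dimension two. ∎

Suppose that $n\ge4$, or that the leaf of type $\infty$ is Hopf. In the latter case $Z_t$ is smooth by Proposition 2. In both cases Lemma 2 gives $Z\cong Z_t$. Then (1) and Lemma 1 give $\mu(a)=\mu(b)$.

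It remains to prove the inequality when $n=3$, $X_0$ is Hopf of type $0$, and $X_1$ is of type $\infty$. Now $p$ is a smooth point. The residue of $dz_0\wedge\dots\wedge dz_3/f_t$ pulls back to a holomorphic 3-form on $Z\setminus E$. By Lemma 2, it extends to a holomorphic form $\Omega_t$ on $Z$.

For a closed complex 3-form $\omega=d\eta$ on the sphere $\Sigma$, put
$$I(\omega)=i\int_\Sigma\eta\wedge\bar\omega.$$
This is independent of $\eta$ and continuous in $\omega$. Since $Z$ is contractible, Stokes' formula gives
$$I(\Omega_t|_\Sigma)=i\int_Z\Omega_t\wedge\bar\Omega_t>0.$$
Letting $t\to0$, we get $I(\Omega|_\Sigma)\ge0$, where $\Omega$ is the residue form of $W_a$.

The flow $z_i\mapsto e^{s/a_i}z_i$ multiplies $\Omega$ by $e^{\lambda s}$, where $\lambda=\sum1/a_i-1$. Let $A$ be the region between $\Sigma$ and its image at time one. Then
$$(e^{2\lambda}-1)\,I(\Omega|_\Sigma)=i\int_A\Omega\wedge\bar\Omega>0.$$
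Therefore $\lambda>0$. This proves Theorem 2. ∎

Corollary 1 is immediate, since Hopf manifolds are those with $\mu=0$.

*Proof of Corollary 2.* Theorem 1 gives one implication. For the other, order the entries so that $a_3\geq42$ is the largest, and suppose that $s=1/a_0+1/a_1+1/a_2\le1$.

If $s=1$, the monodromy $c$ of the first three terms has the eigenvalue $1$. Formula (3), which holds for all Brieskorn polynomials, then shows that $a_3$ divides $\Delta(1)$. So the link is not a sphere.

If $s<1$, then $s\le41/42$, so $\sum1/a_i\le1$. This contradicts Theorem 2(A). ∎

## 6. Proof of Theorem 3

### The elliptic surface

Let $S\to\mathbb C$ be the family of projective cubics
$$y^2=x^3+t(x-1).$$
The surface $S$ is smooth. Its singular fibres are a cuspidal cubic at $t=0$ and a nodal cubic at $t=-27/4$. Let $O$ be the zero section, $P=(1,1)$, and $L=\mathcal O(P-O)$. The function
$$g=\frac{y-1}{x-1}-\frac{t+3}{2}$$
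is the quotient of the equations of the tangent line and the vertical line at $P$. Its divisor is $(P)+(-2P)-(O)-(-P)$. Multiplication by $g$ therefore defines an automorphism $\theta$ of the total space of $L$ covering translation by $2P$.

For small $\varepsilon>0$, put
$$\varphi=\varepsilon t\,\theta^{-1}.$$
This map covers the translation $\tau$ by $-2P$.

### The piece over a disc

Let $S_R$ be the part of $S$ over a large disc $|t|\le R$. Give $L$ a Hermitian metric, and set
$$\mathcal U=\{(u,v)\in L\oplus L^{-1}:uv=t\}.$$
The formula $v'=(\varepsilon\theta^{-1}u)^{-1}$ defines a biholomorphism from $\{u\ne0\}$ onto $\{v\ne0\}$. For $t\neq0$, it is the map $u\mapsto\varphi(u)$.

If $\varepsilon$ is small, the hypersurface $\{\|u\|=1\}$ and its image are disjoint over $S_R$. They bound a compact family of annuli, which are nodal over $t=0$. Glue the two hypersurfaces by this biholomorphism. We obtain a complex space $Y_0$, proper over the disc, which equals $L^\times/\langle\varphi\rangle$ over $t\neq0$. Here $L^\times$ is the complement of the zero section.

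The only singular point of $Y_0$ lies over the cusp. Its equation is $uv=(y^2-x^3)/(x-1)$, which is the required singularity. Its link is $S^5$ [Br1].

### The piece at infinity

Put $t=s^{-4}$, $\xi=s^2x$ and $\eta=s^3y$. The cubics become $\eta^2=\xi^3+\xi-s^2$. This is a smooth family over $|s|\le\delta=R^{-1/4}$, with deck transformation
$$\rho(s,\xi,\eta)=(is,-\xi,-i\eta).$$
The section $P=(s^2,s^3)$ has order two at $s=0$. Let $L_\infty=\mathcal O(P-O)$ on this family, with its natural action of $\rho$. We have
$$\frac gt=s^3\,\frac{\eta-s^3}{\xi-s^2}-\frac{1+3s^4}{2}.$$
So $\varphi$ extends to an automorphism of $L_\infty$ that commutes with $\rho$ and is the scalar $-2\varepsilon$ over $s=0$.

Since $L_\infty$ has degree zero on the fibres, it can be uniformized by coordinates $(z,w)$ with multipliers independent of $z$. In these coordinates $\varphi(z,w)=(z+\alpha(s),e^{\beta(s)}w)$, where we choose $\alpha(0)=0$. For $r\in\mathbb C$, define
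$$\varphi^r(z,w)=(z+r\alpha(s),\,e^{r\beta(s)}w).$$
The conjugate $\rho\varphi^r\rho^{-1}$ is a flow of the same form. It agrees with $\varphi^r$ for $r=1$ and over $s=0$. The two generators thus differ by a continuous family of periods that vanishes at $s=0$, so they are equal. Hence $\varphi^r$ commutes with $\rho$.

Put $\psi=\rho\varphi^{1/4}$, so that $\psi^4=\varphi$. For small $\varepsilon$, the map $\psi$ uniformly contracts the norm. So $Y_\infty=L_\infty^\times/\langle\psi\rangle$ is a manifold, proper over the disc with coordinate $s^4$.

Over $s\neq0$, the map
$$\Theta=\varphi^{\log(s/\delta)/2\pi i}$$
is well defined on $L_\infty^\times/\langle\varphi\rangle$ and satisfies $\Theta\rho=\psi\Theta$. Both pieces extend over slightly larger discs, and $\Theta$ glues them into a compact complex space $Y$. This space is a topological manifold.

### The quotient by the circle

The unit circle acts on the fibres of $L$, and hence on $Y$. The action is free outside the fixed set $D=\{u=v=0\}$. This set is the cuspidal cubic, a topological 2-sphere.

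The function $\|v\|^2-\|u\|^2$ identifies $\mathcal U/S^1$ with $S\times\mathbb R$. Hence $B=Y/S^1$ is a closed topological 5-manifold, and $B_0=Y_0/S^1$ is the mapping torus of $\tau$ on $S_R$.

**Lemma 3.** *The manifold $B$ is a homotopy sphere.*

*Proof.* Up to homotopy, $S_R$ is the cuspidal fibre with one thimble attached, so $S_R\simeq S^2\vee S^2$. Thus $\pi_1(B_0)=\mathbb Z$, and $H_2(S_R)\to H_2(B_0)$ is onto.

The fibre $K\subset B$ over $t=\infty$ is a connected cooriented submanifold of codimension two, and $B\setminus K$ retracts onto $B_0$. A section $m(s)$ of $L_\infty^\times$ gives a meridian disc of $K$. Seen in $B_0$, its boundary is
$$\vartheta\mapsto\varphi^{-\vartheta}m(\delta e^{2\pi i\vartheta}),\qquad 0\le\vartheta\le1.$$
This path joins $m(\delta)$ to $\varphi^{-1}m(\delta)$, so it generates $\pi_1(B_0)$. Therefore $\pi_1(B)=1$. Moreover $H_2(B,B_0)\to H_1(B_0)$ is an isomorphism, so $H_2(S_R)\to H_2(B)$ is onto. We show that this map is zero.

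Over $|t|=R$, the flow $\varphi^r$ covers a flow $\tau^r$ of translations, which are small for $0\le r\le1$ in the coordinates $(\xi,\eta)$. For $A\in\{O,P\}$, regarded as a disc in $S_R$, close up the chain $\tau A-A$ with the annulus $\{\tau^r(\partial A):0\le r\le1\}$. Call the resulting 2-cycle $c_A$.

In $B_0$ the two discs cancel. So $c_A$ is homologous to the torus swept out by $\varphi^r$ from a lift of $\partial A$. Extend this lift to a $\rho$-equivariant lift $\tilde A(s)\in L_\infty^\times/S^1$ of the section $A$ over $|s|\le\delta$. The map $(s,r)\mapsto\varphi^r\tilde A(s)$ sends the solid torus
$$\big(\{|s|\le\delta\}\times\mathbb R\big)\big/\big((s,r)\sim(is,r+\tfrac14)\big)$$
to $Y_\infty/S^1$. Under $\Theta^{-1}$, its boundary parametrizes our torus once. Thus $c_A=0$ in $H_2(B)$.

It remains to see that $c_O$ and $c_P$ generate $H_2(S_R)\cong\mathbb Z^2$. We intersect them with the relative cycles $O$ and $P$. The sections $P$, $-P$ and $-2P$ are disjoint from $O$, the last because $y(P)\neq0$. Hence $c_P\cdot O=0$.

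Near $O$, use $\int_O dx/y$ as fibre coordinate. The annulus of $c_O$ consists of the segments from $0$ to
$$\int_O^{-2P}\frac{dx}y=-s\int_{-P}^{P}\frac{2\,d\eta}{3\xi^2+1}\sim-4s^4=-\frac4t.$$
This has winding number $-1$. Displacing $O$ by a small constant in the fibre coordinate gives $c_O\cdot O=\pm1$. Translation by $P$ gives $c_P\cdot P=\pm1$.

The intersection matrix is unimodular, so $c_O$ and $c_P$ form a basis. Thus $H_2(B)=0$, and Poincaré duality finishes the proof. ∎

### End of the proof

The complement $B\setminus D$ is simply connected by general position. By Alexander duality it has the homology of $S^2$, generated by a small sphere linking $D$ at a smooth point. Over this sphere, the circle bundle $Y\setminus D\to B\setminus D$ is the Hopf fibration.

It follows that $Y\setminus D$ is simply connected and has the homology of $S^3$, generated by a sphere that bounds a ball in $Y$. By general position, $\pi_1(Y)=1$. Since $H_k(Y,Y\setminus D)\cong H^{6-k}(D)$ vanishes for $k\le3$, we also get $H_2(Y)=H_3(Y)=0$.

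So $Y$ is a homotopy 6-sphere, and it is homeomorphic to $S^6$ by the generalized Poincaré theorem. Finally, apply Proposition 1 to $Y$ minus its singular point and one smooth point. ∎

## 7. Foliated deformations versus deformations

The proofs explain why the two notions of deformation differ. An ordinary smooth family corresponds to $h=\mathrm{id}$ in Section 1. One can then always choose the generator $\gamma$ so that the proof of Lemma 1 applies. The filling $Z_t$ has a single singular point carrying the whole Milnor number, in agreement with [MNV, Theorem 4].

In a foliated deformation, the holonomy dictates the direction of iteration. At a leaf of type $\infty$, it gives no control on the inside of $\Sigma$. The singularity can then split, and in dimension three the resulting singular points can be replaced by curves. These curves are homologous to zero, so the manifolds $Z$ of Proposition 3 are not Kähler.

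There is also a consequence that does not involve foliations.

**Corollary 3.** *For every weight $a$ as in Proposition 3, the closed six-ball has a complex structure with strongly pseudoconvex boundary that induces the contact structure of the link of $f_a$. In particular, infinitely many pairwise non-isomorphic contact structures on $S^5$ bound complex balls.*

*Proof.* Cut $Z$ along a large weighted sphere. After rescaling, the boundary is close to the link of $f_a$. It is therefore strongly pseudoconvex, and contactomorphic to that link by Gray's theorem. The compact part is contractible with simply connected boundary, so it is a ball by the $h$-cobordism theorem. The weights $(2,2,2,p)$ with $p\equiv\pm1 \pmod 8$ give pairwise non-isomorphic contact structures [Us]. ∎
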